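\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Ps}{p_{\tt S}}
\newcommand{\PR}{p_{\tt R}}
\newcommand{\Pp}{p_{\rm p}}
\newcommand{\Din}{\Delta_{\rm in}}
\newcommand{\Dout}{\Delta_{\rm out}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\zt}{\boldsymbol{\zeta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Multipair Full-Duplex Relaying with Massive Arrays:\\ Capacity to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a full-duplex relay station with massive arrays that serves $K$ source--destination pairs over block-fading channels, using channel estimates from orthogonal pilots. Ngo, Suraweera, Matthaiou and Larsson obtained achievable rates for this network by treating the loop interference as noise. We first give better closed-form rates, in which loop interference of any strength costs at most $K$ symbols per coherence interval. We then determine the capacity region, over all causal relaying strategies, to within a gap that depends only on the relative strength of the pilots and on the number of antennas per pair. Under mild conditions on these quantities the gap is at most $6.2$ bits per pair, uniformly in $K$, the coherence time, the array sizes, the powers and the loop interference level. It tends to zero for large arrays and accurate pilots. We also evaluate the region explicitly, up to a larger gap, and obtain the exact high-SNR pre-log of the sum capacity. Finally, we show that no scheme can improve the known scaling laws for the source powers.
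\end{abstract}

\section{Introduction}

A relay station with large antenna arrays can serve many pairs on one time--frequency resource. In full-duplex mode it also avoids the factor $1/2$ of half-duplex relaying, but its transmitted signal leaks into its receive array. Ngo, Suraweera, Matthaiou and Larsson \cite{NSML} analyzed this network with pilot-based channel estimates. Their main results \cite[Theorems 1 and 2]{NSML} are closed-form rates for zero-forcing (ZF) and maximum-ratio combining/transmission (MRC/MRT). These rates treat the loop interference (LI) as white noise. They saturate when all powers grow together, and they tend to zero when the LI is strong.

Later work on this network has improved the achievable side. Lemos \emph{et al.} \cite{Lemos} suppress the LI with an MMSE filter. Tang \emph{et al.} \cite{Tang} estimate the loop channel with a pilot protocol that exploits its longer coherence time. Pan \emph{et al.} \cite{Pan} overlap pilots with data. Sharper general bounds for linear beamforming are given in \cite{Caire}. We know of no matching converse for the network.

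Capacity results exist for related single-antenna problems. Zlatanov \emph{et al.} \cite{Zlatanov} solve the two-hop channel in which the residual LI is Gaussian noise whose variance depends on the current relay symbol. Everett \emph{et al.} \cite{Everett} use structured signaling against an unknown loop gain in a deterministic model. Closest to this paper, Zhang, Liew and Chen \cite{ZLC} show that one known interferer with an unknown block-fading gain costs about one symbol per block. We use their idea of cancelling interference in the time domain. In our problem, however, the interference is a matrix chosen by the relay, and the same matrix must carry the second hop.

Our contributions are as follows.
\begin{enumerate}
\item We give closed-form ZF and MRC/MRT rates that improve on those of \cite{NSML} and stay bounded away from zero however strong the LI is (Theorem~\ref{th1}).
\item We determine the capacity region to within a constant gap (Theorem~\ref{th2}). The converse covers every causal relay, including one that learns the loop channel and adapts within a coherence interval.
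\item We reduce this region to one real parameter, the average rank of the relay's full-power signal (Theorem~\ref{th3}). We obtain the exact high-SNR pre-log and a converse to the source power scaling laws of \cite{NSML}.
\end{enumerate}
For the second hop we use Marton's code \cite{Marton} with noisy copies of the received signals as auxiliary variables, as in \cite{LKK}. The first-hop converse uses the duality method of \cite{LM}. The dimension count behind Theorem~\ref{th3} is in the spirit of \cite{ZT}.

\textit{Notation:} Sequences in time are row vectors, and the covariance of a zero-mean row $\B v$ is $\E\,\B v^H\B v$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_2$ for the spectral norm. A \emph{standard} matrix has i.i.d.\ $\CN(0,1)$ entries, and $\B U_A$ consists of the rows of $\B U$ indexed by $A$. For a set $\mathcal S$ of rate vectors, $\mathcal S\ominus\Delta=\{((R_k-\Delta)^+)_k:R\in\mathcal S\}$. Logarithms are base 2, except in the Appendix, where they are natural.

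\section{System Model}

We use the model of \cite{NSML}. There are $K$ single-antenna pairs and no direct links. The relay has $N>K$ receive antennas and $M>K$ transmit antennas. The columns of $\B G_{\tt SR}\in\mathbb C^{N\times K}$ and $\B G_{\tt RD}\in\mathbb C^{M\times K}$ are $\CN(\B 0,\beta_{{\tt SR},k}\B I)$ and $\CN(\B 0,\beta_{{\tt RD},k}\B I)$. The loop channel $\B G_{\tt RR}\in\mathbb C^{N\times M}$ has $\CN(0,\sigma_{\tt LI}^2)$ entries. All entries are independent, and all powers and variances are positive.

All three matrices are constant over a coherence interval (a \emph{block}) of $T$ symbols and independent across blocks. The rates of \cite{NSML} do not use the constancy of $\B G_{\tt RR}$, but ours do.

\subsection{Channel Estimation}
Each block starts with $\tau\ge2K$ symbols of orthogonal pilots of power $\Pp$, sent by the sources and destinations. For each link with gain $\beta$, the relay obtains an MMSE estimate $\hat{\B g}$. The entries of the estimate and of the independent error have variances
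\begin{equation}\label{est}
\sigma^2=\frac{\tau\Pp\beta^2}{1+\tau\Pp\beta},\qquad
\epsilon=\beta-\sigma^2=\frac{\sigma^2}{\tau\Pp\beta}\le\frac1{\tau\Pp}.
\end{equation}
We attach link subscripts to $\sigma^2$ and $\epsilon$ as to $\beta$. The relay has no estimate of $\B G_{\tt RR}$.

\subsection{Data Transmission}
Put $n=T-\tau\ge1$, $m=\min\{K,n\}$ and $\lambda=\PR\sigma_{\tt LI}^2$. In the $n$ data symbols of a block, the relay and the destinations receive
\begin{equation}
\B Y=\B G_{\tt SR}\B X+\B G_{\tt RR}\B S+\B Z_{\tt R},\qquad
\B Y_{\tt D}=\B G_{\tt RD}^T\B S+\B Z_{\tt D},
\end{equation}
where $\B Z_{\tt R}$ and $\B Z_{\tt D}$ are standard.

A code spans $B$ blocks. Source $k$ maps a uniform message $W_k$ of $BTR_k$ bits to its rows $\B x_k$ of $\B X$, without channel knowledge or feedback. Each column of $\B S$ is an arbitrary, possibly randomized, function of the available estimates and of all earlier received columns, including those of the current block. Destination $k$ decodes from its rows of $\B Y_{\tt D}$. On average over the blocks, $\E\|\B x_k\|^2\le n\Ps$ and $\E\|\B S\|^2\le n\PR$.

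The capacity region $\mathcal C$ is the closure of the set of rate vectors achievable with vanishing error probability. Our rates include the training overhead.

\subsection{ZF and MRC/MRT Processing}
Let $\hat{\B H}$ be the standard matrix obtained by rescaling the columns of $\hat{\B G}_{\tt RD}$. Given a $K\times n$ symbol matrix $\B U$ with $\E\|\B U\|^2\le n$, the ZF and MRT precoders send, respectively,
\begin{equation}\label{prec}
\B S=\sqrt{\PR(M-K)}\,\hat{\B H}^*(\hat{\B H}^T\hat{\B H}^*)^{-1}\B U,\qquad
\B S=\sqrt{\PR/M}\,\hat{\B H}^*\B U .
\end{equation}
The ZF and MRC receivers use the $k$th row $\B w_k^T$ of $(\hat{\B G}_{\tt SR}^H\hat{\B G}_{\tt SR})^{-1}\hat{\B G}_{\tt SR}^H$ and of $\hat{\B G}_{\tt SR}^H$, respectively. For power fractions $\omega_k\ge0$ with $\sum_k\omega_k=1$, define
\begin{align*}
\text{ZF:}\quad&\alpha_k=\Ps(N-K)\sigma_{{\tt SR},k}^2,&\mu&=1+\Ps\sum_j\epsilon_{{\tt SR},j},&\gamma_k&=\frac{\omega_k\PR(M-K)\sigma_{{\tt RD},k}^2}{1+\PR\epsilon_{{\tt RD},k}},\\
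\text{MRC/MRT:}\quad&\alpha_k=\Ps N\sigma_{{\tt SR},k}^2,&\mu&=1+\Ps\sum_j\beta_{{\tt SR},j},&\gamma_k&=\frac{\omega_k\PR M\sigma_{{\tt RD},k}^2}{1+\PR\beta_{{\tt RD},k}}.
\end{align*}

\section{Achievable Rate Analysis}

Within a block, the LI lies in the row space of $\B U$. This space has dimension at most $K$ and is known to the relay.

\begin{proposition}\label{prop1}
Let the sources send i.i.d.\ $\CN(0,\Ps)$ symbols, and let $\B U$ be independent of these symbols and of the channels of the block. For both ZF and MRC/MRT,
\begin{equation}\label{hop1}
I(\B x_k;\B w_k^T\B Y\mid\B U)\ge\E\log\det\!\big(\B I+\alpha_k(\mu\B I+\lambda\B U^H\B U)^{-1}\big).
\end{equation}
\end{proposition}

\begin{theorem}\label{th1}
With either ZF or MRC/MRT processing, the following rates are simultaneously achievable:
\begin{equation}\label{rate}
R_k=\frac1T\min\left\{(n-m)\log\Big(1+\frac{\alpha_k}{\mu}\Big)+m\log\Big(1+\frac{\alpha_k}{\mu+\lambda n/m}\Big),\ n\log(1+\gamma_k)\right\}.
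\end{equation}
\end{theorem}
\begin{IEEEproof}
Both statements are proved in Appendix~\ref{appA}.
\end{IEEEproof}

\begin{remark}
The precoders of \cite{NSML} correspond to $\omega_k\propto\sigma_{{\tt RD},k}^{-2}$ for ZF and $\omega_k\propto\sigma_{{\tt RD},k}^{2}$ for MRT. The rates there are \eqref{rate} with the first term replaced by $n\log(1+\alpha_k/(\mu+\lambda))$. For ZF, \cite[Theorem 1]{NSML} approximates this rate and has $\lambda(1-K/M)$ in place of $\lambda$. The exact value is $\lambda$, by \eqref{SS} below.

By strict convexity, our first term is strictly larger whenever $n>K$. It is also at least $(n-K)\log(1+\alpha_k/\mu)$ for every $\lambda$. For $m=1$ it has the form of the upper bound in \cite[Theorem 1]{ZLC}.
\end{remark}

\section{Capacity Analysis}

Theorem~\ref{th1} is not optimal in general, because the relay can shape $\B U$ to protect its receiver. Define
\[
a_k=N\sigma_{{\tt SR},k}^2\Ps,\qquad b_k=M\sigma_{{\tt RD},k}^2\PR,\qquad \B D=\diag(\sqrt{b_1},\dots,\sqrt{b_K}).
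\]
For a random $K\times n$ matrix $\B U$ and an independent standard $\B Z$, put
\[
\varphi_k(\B U)=\E\log\det\!\big(\B I+a_k(\B I+\lambda\B U^H\B U)^{-1}\big),\qquad
I_A(\B U)=I\big(\B U;(\B D\B U+\B Z)_A\big).
\]
Let $\mathcal R$ be the set of nonnegative rate vectors for which some $\B U$ with $\E\|\B U\|^2\le n$ satisfies
\begin{equation}\label{region}
TR_k\le\varphi_k(\B U)\ \text{ for all }k,\qquad
T\sum_{k\in A}R_k\le I_A(\B U)\ \text{ for all }A\subseteq\{1,\dots,K\}.
\end{equation}
Let $\beta_{\min}$ be the least of the $2K$ link gains, and set
\[
q=\max\Big\{\frac N{N-K},\frac M{M-K}\Big\},\quad
\kappa_0=\frac1{\tau\Pp\beta_{\min}},\quad
\kappa_1=\frac{\max\{K\Ps,\PR\}}{\tau\Pp},\quad
\kappa_2=\frac{\max\{n\Ps,\PR\}}{\tau\Pp}.
\]

\begin{theorem}\label{th2}
For all values of the parameters, $\mathcal R\ominus\Din\subseteq\mathcal C$ and $\mathcal C\ominus\Dout\subseteq\mathcal R$, where
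\begin{equation}\label{gaps}
\Din=\log\big(1+q(1+\kappa_1)\big),\qquad
\Dout=\min\{3.2+\log(1+\kappa_0),\ 6+\log(1+\kappa_2)\}.
\end{equation}
If $N,M\to\infty$ with the other parameters fixed, the inclusions also hold with
\begin{equation}\label{gapslim}
\Din=\log(1+\kappa_1)+o(1),\qquad\Dout=\log(1+\kappa_0)+o(1).
\end{equation}
The inner bound is achieved by decode-and-forward with ZF processing.
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{appB} and \ref{appC}.
\end{IEEEproof}

\begin{remark}
Suppose that $N,M\ge2K$, $\Ps\le\Pp$ and $\PR\le K\Pp$. Then $\Din\le2$. If also $\tau\Pp\beta_{\min}\ge1$, the total gap is at most $6.2$ bits per pair. Without this last condition it is at most $8+\log(1+\max\{n,K\}/\tau)$ bits, however weak the links are. The gaps in \eqref{gapslim} vanish as $\Pp\to\infty$, so $\mathcal R$ is asymptotically exact for large arrays and accurate pilots.
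\end{remark}

We next remove the optimization over distributions. For $\rho\in[0,m]$ let $\theta_l(\rho)=\min\{1,(\rho-l+1)^+\}$. For a set $A$, list the values $b_k$, $k\in A$, as $b_{(1)}\ge b_{(2)}\ge\cdots$, and put
\begin{equation}\label{FA}
F_A(\rho)=\sum_{i=1}^{|A|}\sum_{j=1}^n\left[\theta_{\min(i,j)}(\rho)\log(1+b_{(i)})+\big(1-\theta_{\min(i,j)}(\rho)\big)\log\Big(1+\frac{b_{(i)}}{1+\lambda}\Big)\right].
\end{equation}
Let $\mathcal E$ be the set of nonnegative rate vectors that satisfy, for some $\rho\in[0,m]$ and all $k$ and $A$,
\begin{equation}\label{explicit}
TR_k\le(n-\rho)\log(1+a_k)+\rho\log\Big(1+\frac{a_k}{1+\lambda}\Big),\qquad
T\sum_{k\in A}R_k\le F_A(\rho).
\end{equation}
For integer $\rho$, the corresponding relay signal is a rank-$\rho$ matrix at full power plus a full-rank matrix whose LI is no stronger than the noise.

\begin{theorem}\label{th3}
There is an absolute constant $c$ such that, for all values of the parameters,
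\[
\mathcal E\ominus c\log(2K)\subseteq\mathcal R,\qquad
\mathcal R\ominus\Big(c\log(2K)+\frac mT\log\log(4+\lambda)\Big)\subseteq\mathcal E .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appD}.
\end{IEEEproof}

\begin{remark}
A double-logarithmic term is necessary. Let $K=1$ and $\Ps=\PR=\Pp=P\to\infty$. The largest rate in $\mathcal E$ satisfies $TR_1=\frac{n^2}{n+1}\log P+O(1)$.

Now let $\B U$ be isotropic, with $\log(P\|\B U\|^2)$ uniform on a subinterval of $(0,\log P)$ that has midpoint $\vartheta\log P$ and length proportional to $\log P$. Then $\varphi_1\ge(n-\vartheta)\log P-O(1)$. In polar coordinates,
\[
I_{\{1\}}\ge h(\sqrt{b_1}\,\B U)-O(1)=n\vartheta\log P+\log\log P-O(1).
\]
Balancing the two bounds shows that $\mathcal R$ contains a rate with $TR_1=(n^2\log P+\log\log P)/(n+1)-O(1)$.
\end{remark}

\section{Performance Evaluation}

\subsection{Power Efficiency}
In \cite{NSML}, positive rates are maintained with $\Ps\propto1/N$ when $\Pp$ is fixed, and with $\Ps\propto1/\sqrt N$ when $\Pp=\Ps$. Neither law can be improved. A related square-root threshold for wideband channels without LI appears in \cite{GC}.

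\begin{corollary}\label{cor1}
Fix $T$, $\tau$ and the link gains, and let $N\to\infty$. The largest achievable $R_k$ tends to zero if $\Pp$ is fixed and $N\Ps\to0$, or if $\Pp=\Ps$ and $\sqrt N\Ps\to0$.
\end{corollary}
\begin{IEEEproof}
In both cases the quantity $a_*$ in \eqref{general} of Appendix~\ref{appC} tends to zero. Taking $\delta=t^2$ there gives $TR_k\le2n/t+o(1)$ nats for every $t>0$.
\end{IEEEproof}

\subsection{Comparison between Half-Duplex and Full-Duplex Modes}
Let $\Ps=\PR=\Pp=P\to\infty$ with everything else fixed. The full-duplex rates of \cite{NSML} stay bounded, and the half-duplex ZF sum rate there has pre-log $Kn/(2T)$.

\begin{corollary}\label{cor2}
The sum capacity is $\frac{K(n-\rho^\star)}{T}\log P+O(\log\log P)$, where
\[
\rho^\star=\max_{r\in\{0,\dots,m-1\}}\frac{Kn-r(r+1)}{n+2K-2r-1}.
\]
For every $n\ge2$ and every LI level, this pre-log is strictly larger than $Kn/(2T)$.
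\end{corollary}
\begin{IEEEproof}
The gaps \eqref{gaps} are bounded, and $a_k$, $b_k$ and $\lambda$ are all of order $P$. Up to $O(1)$, the constraints \eqref{explicit} therefore bound $T\sum_kR_k$ by $\min\{K(n-\rho),\Psi(\rho)\}\log P$, where
\[
\Psi(\rho)=\min_{r\in\{0,\dots,m-1\}}\{(n+K-2r-1)\rho+r(r+1)\}
\]
is the piecewise linear interpolation of $r(n+K-r)$. Equal rates attain this bound, because $\sum_j\theta_{\min(i,j)}(\rho)$ is nonincreasing in $i$. The function $\Psi$ is increasing and meets $K(n-\rho)$ at $\rho^\star$. Theorems~\ref{th2} and \ref{th3} now give the formula.

The inequality $\rho^\star<n/2$ is equivalent to $n^2-(2r+1)n+2r(r+1)>0$ for all $r<m$. For $r=0$ this holds because $n\ge2$. For $r\ge1$ the discriminant is negative.
\end{IEEEproof}

\section{Numerical Results}

Take $K=10$, $T=200$ and $\tau=20$, as in \cite{NSML}. Let $N=M=100$, $\Ps=\Pp=10$ dB, $\PR=K\Ps$, and let all link gains equal one. The table gives the ZF rates per pair in bits per channel use. Its last row is the upper bound $\frac nT\log(1+N\Ps)$, obtained by revealing all channels and the other messages to the relay.
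\begin{center}
\begin{tabular}{lccc}
\hline
$\sigma_{\tt LI}^2$ & 0 dB & 10 dB & 20 dB\\ \hline
Full-duplex, \cite[Theorem 1]{NSML} & 3.09 & 0.90 & 0.12\\
Half-duplex, \cite{NSML} & 4.42 & 4.42 & 4.42\\
Theorem~\ref{th1} & 7.87 & 7.85 & 7.84\\
Upper bound & 8.97 & 8.97 & 8.97\\ \hline
\end{tabular}
\end{center}
For these powers, the two gaps in \eqref{gapslim} add up to $0.59$ bit in the limit. The optimal sum pre-log is $8.53$, against $8.5$ for Theorem~\ref{th1} and $4.5$ for half-duplex relaying.

Rank reduction matters more for short blocks. If $n=K=10$, the optimal pre-log is $61.7/T$, against zero for Theorem~\ref{th1} and $50/T$ for half-duplex relaying.

\section{Conclusion}

We determined the capacity region of the multipair full-duplex relay network of \cite{NSML} to within a constant gap. The cost of loop interference is governed by the rank of the relay's signal, and full-duplex relaying has the larger pre-log at every LI level when $n\ge2$.

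The results assume the training phase and the linear hardware model of \cite{NSML}. We have not obtained a gap that is uniform over pilots much weaker than the data. Such a result needs a different region: as $\Pp\to0$, $\mathcal R$ shrinks to the origin, while noncoherent signaling still achieves rates that grow with the data powers \cite{ZT}. In that regime the second hop is a broadcast channel with finite-precision channel knowledge, as in \cite{DJ}, and we leave it open.

\appendix

We use three standard facts.
\begin{itemize}
\item[(F1)] The function $\B C\mapsto\log\det(\B I+a\B C^{-1})=\int_0^a\tr(\B C+u\B I)^{-1}du$ is convex and decreasing on positive definite matrices.
\item[(F2)] If $\B x\sim\CN(\B 0,a\B I)$, and $\B v$ is uncorrelated with $\B x$ and has covariance $\B C$, then $I(\B x;\B x+\B v)\ge\log\det(\B I+a\B C^{-1})$ \cite{HH}.
\item[(F3)] In a channel with additive standard noise, multiplying row $i$ of the input by $t_i>0$ raises the mutual information by at most $n\sum_i\log\max\{1,t_i^2\}$. Indeed, we may assume $t_i\ge1$ by degradedness, and multiplying the noise by $t_i$ as well can only increase the output entropy.
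\end{itemize}

\subsection{Proofs of Proposition~\ref{prop1} and Theorem~\ref{th1}}\label{appA}

Since $\E(\hat{\B H}^T\hat{\B H}^*)^{-1}=\B I/(M-K)$ and $\E\,\hat{\B H}^T\hat{\B H}^*=M\B I$, both precoders in \eqref{prec} satisfy
\begin{equation}\label{SS}
\E[\B S^H\B S\mid\B U]=\PR\B U^H\B U .
\end{equation}
Write $\B w_k^T\B Y=\E[\B w_k^T\B g_{{\tt SR},k}]\,\B x_k+\B v$. Given $\B U$, the term $\B v$ is uncorrelated with $\B x_k$. The vector $\B w_k$ and the matrices $\B G_{\tt RR}$ and $\B S$ are independent, so the LI contributes $\E\|\B w_k\|^2\lambda\B U^H\B U$ to the covariance of $\B v$. The remaining terms contribute $\E\|\B w_k\|^2\mu\B I$, as computed in the proofs of \cite[Theorems 1 and 2]{NSML}.

For ZF, the mean gain is $1$ and $\E\|\B w_k\|^2=1/((N-K)\sigma_{{\tt SR},k}^2)$. For MRC, both equal $N\sigma_{{\tt SR},k}^2$. Now (F2) gives \eqref{hop1}.

To code, group the blocks into long frames and use fresh random codebooks in each frame. The relay decodes in one frame and forwards in the next, at a rate loss that vanishes with the number of frames. The matrices $\B U$ of a frame are then independent of that frame's source codewords and channels, so they act as states known to the receiver. The first hop therefore supports $TR_k<I(\B x_k;\B w_k^T\B Y\mid\B U)$ in each of two cases:
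\begin{itemize}
\item the states are i.i.d.;
\item the states take finitely many values, and their empirical distribution converges in probability to the law of $\B U$.
\end{itemize}

For Theorem~\ref{th1}, let row $k$ of $\B U$ be a Gaussian codeword of power $\omega_k$. At least $n-m$ eigenvalues of $\B U^H\B U$ vanish, and the other $m$ have expected sum $n$. Jensen's inequality in \eqref{hop1} gives the first term of \eqref{rate}.

At destination $k$, the mean gain gives the signal power in the numerator of $\gamma_k$. The remainder is uncorrelated with the signal, and its variance is the denominator of $\gamma_k$. Thus (F2) gives the second term.

\subsection{Proof of Theorem~\ref{th2}: Achievability}\label{appB}

We use Marton's theorem in the following form \cite{Marton}, \cite[Ch.~8]{EK}. Consider a memoryless broadcast channel with input $\B U$ and outputs $\B y_k$, and auxiliary variables $\B v_k$ jointly distributed with $\B U$. Rates $r_k$ per input symbol are achievable if
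\[
\sum_{k\in A}r_k<h\big((\B v_k)_{k\in A}\big)-\sum_{k\in A}h(\B v_k\mid\B y_k)
\]
for every nonempty set $A$ of served receivers. For finitely supported $\B U$, the joint-typicality encoder makes the empirical distribution of the input converge in probability to the law of $\B U$.

Treat a block as one symbol and the ZF precoder as part of the channel. Destination $k$ receives $\B y_k=\sqrt{b_k(M-K)/M}\,\B u_k$ plus uncorrelated terms of average power at most $1+\PR\epsilon_{{\tt RD},k}\le1+\kappa_1$. Let $\B v_k$ be row $k$ of $\B D\B U+\sqrt\nu\,\B Z$, where $\nu>0$. Estimating $\B v_k$ by $\sqrt{M/(M-K)}\,\B y_k$ gives
\[
h(\B v_k\mid\B y_k)\le n\log\pi e\big(\nu+q(1+\kappa_1)\big).
\]
By \eqref{hop1}, with $\alpha_k\ge a_k/q$ and $\mu\le1+\kappa_1$, both hops succeed if all served pairs and sets satisfy
\begin{align}
TR_k&<\varphi_k(\B U)-n\log\big(q(1+\kappa_1)\big),\label{in1}\\
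T\sum_{k\in A}R_k&<h\big((\B D\B U+\sqrt\nu\,\B Z)_A\big)-n|A|\log\pi e\big(\nu+q(1+\kappa_1)\big).\label{in2}
\end{align}
This extends from finitely supported to arbitrary $\B U$ by quantizing towards zero. Indeed, $\varphi_k$ is the mean of a bounded continuous function, and mutual information is lower semicontinuous.

Given $R\in\mathcal R$, serve the pairs with $R_k>\Din$ at rate $R_k-\Din$. With $\nu=1$, the right side of \eqref{in2} is $I_A(\B U)-n|A|\Din$. Since $n<T$, both conditions hold. This proves the inner bound in \eqref{gaps}.

For \eqref{gapslim}, put $\eta=\sum_k1/b_k$ and $\B U'=(\B U+\B D^{-1}\B Z')/\sqrt{1+\eta}$, where $\B Z'$ is standard and independent. Then $\E\|\B U'\|^2\le n$, and (F1) gives $\varphi_k(\B U')\ge\varphi_k(\B U)-n\log(1+\lambda\eta)$. Moreover,
\[
h\big((\B D\B U'+\sqrt\nu\,\B Z)_A\big)\ge h\big((\B D\B U')_A\big)=I_A(\B U)+n|A|\log\frac{\pi e}{1+\eta}.
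\]
Apply \eqref{in1} and \eqref{in2} to $\B U'$ and let $\nu\to0$. Since $\eta\to0$ and $q\to1$ as $N,M\to\infty$, the claim follows.

\subsection{Proof of Theorem~\ref{th2}: Converse}\label{appC}

Fix a sequence of reliable codes. All block variables below belong to a uniformly chosen block. We omit the terms from Fano's inequality that vanish as $B\to\infty$.

We give two arguments. Argument I yields the bounds involving $\kappa_0$, and Argument II yields the bound involving $\kappa_2$. Let $\B H$ be the standard matrix obtained by rescaling the columns of $\B G_{\tt RD}$ in Argument I, and let $\B H=\hat{\B H}$ in Argument II. Put
\[
\B U=\frac{\B H^T\B S}{\sqrt{\PR}\,\|\B H\|_2},\qquad\xi=\frac{\|\B H\|_2}{\sqrt M},\qquad\B C=\B I+\sigma_{\tt LI}^2\B S^H\B S .
\]
Then $\E\|\B U\|^2\le n$ and $\B C\succeq\B I+\lambda\B U^H\B U$. With $\Delta$ the gap in question, it suffices to prove
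\begin{equation}\label{goal}
TR_k\le\varphi_k(\B U)+n\Delta,\qquad T\sum_{k\in A}R_k\le I_A(\B U)+n|A|\Delta .
\end{equation}
To see this, apply the second inequality to $\{k\in A:R_k>\Delta\}$ and use that $I_A$ increases with $A$. The slack $n<T$ absorbs the omitted terms.

\subsubsection{Second hop}
The spectral norm of a real $M\times K$ matrix with i.i.d.\ $\mathcal N(0,1)$ entries has mean at most $\sqrt M+\sqrt K$ \cite[Theorem II.13]{DS}. Its variance is at most $1$ by the Gaussian Poincar\'e inequality, so its second moment is at most $4M$. Splitting $\B H$ into real and imaginary parts gives $\E\xi^2\le8$. Also, $\xi^2\le1+\|\B H^H\B H/M-\B I\|$. Hence
\begin{equation}\label{xi}
\E\max\{1,\xi^2\}\le\min\{9,\ 1+K/\sqrt M\}.
\end{equation}
The values of $\xi$ are independent of the messages, so Fano's inequality gives
\[
T\sum_{k\in A}R_k\le h(\B Y_{{\tt D},A}\mid\xi)-n|A|\log\pi e .
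\]

In Argument I, row $k$ of $\B Y_{\tt D}$ is $\xi\sqrt{\beta_{{\tt RD},k}/\sigma_{{\tt RD},k}^2}\,\sqrt{b_k}\,\B u_k$ plus standard noise, and $\beta/\sigma^2\le1+\kappa_0$. Apply (F3) given $\xi$, and then drop the conditioning from the output entropy. This proves the second inequality of \eqref{goal} with
\[
\Delta=\log(1+\kappa_0)+\log\E\max\{1,\xi^2\}.
\]
By \eqref{xi}, and since $\log_29<3.2$, this suffices for both \eqref{gaps} and \eqref{gapslim}.

In Argument II, $\B Y_{\tt D}=\xi\B D\B U+(\B G_{\tt RD}-\hat{\B G}_{\tt RD})^T\B S+\B Z_{\tt D}$, and the estimation error is independent of $\B S$. Let $\B V=\B D\B U+\B Z$ with fresh noise $\B Z$. Then
\[
h(\B Y_{{\tt D},A}\mid\xi)\le I(\B Y_{{\tt D},A},\xi;\B V_A)+h(\B Y_{{\tt D},A}-\xi\B V_A)
\le I_A(\B U)+n|A|\log\pi e\,(1+\kappa_2+\E\xi^2).
\]
So $\Delta=\log(9+\kappa_2)$ suffices.

\subsubsection{First hop, preliminaries}
Fix $k$, and write $p=\Ps$, $\B x=\B x_k$ and $\B g=\B g_{{\tt SR},k}$. Let $\beta$, $\sigma^2$ and $\epsilon$ refer to this link.

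Reveal to the relay the other messages, the other sources' channels, all estimates, $\B G_{\tt RD}$ and $\B Z_{\tt D}$. In Argument I, reveal $\B g$ too. This information is independent of $W_k$, and it lets the relay simulate destination $k$. Condition on it, on the relay's randomness, on the block index and on the earlier received blocks, and subtract the other sources' signals. Fano's inequality and the chain rule give
\begin{equation}\label{dual}
TR_k\le\E\log\frac{f(\B Y\mid\B x)}{Q(\B Y)}
\end{equation}
for every conditional density $Q$, where $f$ is the true conditional density.

Column $i$ of $\B S$ is now a function of the first $i-1$ columns of $\B Y$. Let $\mathcal N(\cdot\,;\boldsymbol\Sigma)$ denote the $\CN(\B 0,\boldsymbol\Sigma)$ density of a row. Multiply the one-step densities given $\B G_{\tt RR}$, and integrate over $\B G_{\tt RR}$ with $\B Y$ fixed. This gives
\[
f(\B Y\mid\B x,\B g)=\prod_{r=1}^N\mathcal N(\B Y_r-g_r\B x;\B C),\qquad\B C=\B C(\B Y).
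\]

The $i$th one-step factor of $\mathcal N(\cdot\,;\boldsymbol\Sigma)$ involves only the leading $i\times i$ block of $\boldsymbol\Sigma$. That block of $\B C$ depends only on the first $i-1$ columns of $\B Y$. This has two consequences.
\begin{itemize}
\item The functions $Q$ below are densities, as one sees by integrating from the last column to the first.
\item Write $\B C=\Gam^H\Gam$ with $\Gam$ upper triangular. The map $\B Y\mapsto\Om=(\B Y-\B g\B x)\Gam^{-1}$ is a triangular change of variables with Jacobian $(\det\B C)^{-N}$. Hence $\Om$ is standard and independent of $(\B x,\B g)$.
\end{itemize}

\subsubsection{First hop, Argument I}
Let $\B y=\B g^H\B Y/\|\B g\|=\|\B g\|\B x+\B z\Gam$, where $\B z=\B g^H\Om/\|\B g\|$ is standard. Put $a^\circ=N\beta p\le(1+\kappa_0)a_k$. After a rotation of the rows, $\B x$ enters $f$ only through the factor $\mathcal N(\B y-\|\B g\|\B x;\B C)$. Define $Q$ by replacing this factor with $\mathcal N(\B y;\B C+a^\circ\B I)$. Writing $\|\B y\|_*^2=\B y(\B C+a^\circ\B I)^{-1}\B y^H$, we obtain from \eqref{dual}
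\[
TR_k\le\E\log\det(\B I+a^\circ\B C^{-1})+\E\|\B y\|_*^2-n
\le\varphi_k(\B U)+n\log(1+\kappa_0)+\E\|\B y\|_*^2-n .
\]
By joint convexity of $(\B y,\boldsymbol\Sigma)\mapsto\B y\boldsymbol\Sigma^{-1}\B y^H$,
\[
\|\B y\|_*^2\le\|\B g\|^2\|\B x\|^2/a^\circ+\|\B z\|^2 .
\]
The two terms each have mean at most $n$. So $\Delta=1+\log(1+\kappa_0)$ suffices for \eqref{gaps}.

For \eqref{gapslim}, note that $\|\B z\Gam\|_*^2\le\|\B z\|^2\sqrt{\tr\B C/a^\circ}$ and $\E\tr\B C\le n(1+\lambda)$. By the Cauchy--Schwarz inequality, $\E\|\B z\Gam\|_*^2\to0$ as $N\to\infty$, uniformly over codes. The triangle inequality then gives $\E\|\B y\|_*^2\le n+o(1)$.

\subsubsection{First hop, Argument II}
Put $\bar{\B Y}=\B Y\Gam^{-1}$ and $\bar{\B x}=\B x\Gam^{-1}$, so that $\bar{\B Y}=\B g\bar{\B x}+\Om$ and $\|\bar{\B x}\|\le\|\B x\|$. Integrate over $\B g\sim\CN(\hat{\B g},\epsilon\B I)$. Up to terms free of $\B x$, the log-density $\log f(\B Y\mid\B x)$ equals
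\[
\ell(\bar{\B x})=-N\log s+\frac{\|\B h\|^2}{s},\qquad s=\frac1\epsilon+\|\bar{\B x}\|^2,\qquad\B h=\frac{\hat{\B g}}\epsilon+\bar{\B Y}\bar{\B x}^H .
\]
The posterior of $\B g$ is $\CN(\tilde{\B g},\B I/s)$ with $\tilde{\B g}=\B h/s$. By \eqref{est}, we may define
\[
a_*=a_k\Big(1+\frac{np}{\tau\Pp}\Big)=Np\,(\sigma^2+np\beta\epsilon).
\]
Since $\E\|\tilde{\B g}\|^2=N\beta-N\E(1/s)$ and $1/s\ge\epsilon-\epsilon^2\|\B x\|^2$, we have
\begin{equation}\label{astar}
p\,\E\|\tilde{\B g}\|^2\le a_*,\qquad p\,\E\|\hat{\B g}\|^2\le a_*,\qquad Nnp^2\epsilon^2\le Nnp^2\beta\epsilon\le a_* .
\end{equation}

Fix $t,\delta>0$, put $d=\delta p$, and choose
\[
Q(\B Y)=\int\mathcal N(\B x';tp\B I+d\B C)\,f(\B Y\mid\B x')\,d\B x'.
\]
The integrand is the joint density obtained by generating the entries of $\B x'$ and the columns of $\B Y$ alternately. For fixed $\B Y$, apply Jensen's inequality to this integral under the law of $\B x'=\B x+\zt\Gam$, where $\zt\sim\CN(\B 0,d\B I)$. The divergence of this law from $\CN(\B 0,tp\B I+d\B C)$ is at most $\log\det(\B I+(t/\delta)\B C^{-1})+\|\B x\|^2/(tp)$. Hence
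\begin{equation}\label{gibbs}
\log\frac{f(\B Y\mid\B x)}{Q(\B Y)}\le\log\det\Big(\B I+\frac t\delta\B C^{-1}\Big)+\frac{\|\B x\|^2}{tp}+\ell(\bar{\B x})-\E_{\zt}\,\ell(\bar{\B x}+\zt).
\end{equation}

The perturbation changes $\B h$ to $\B h+\bar{\B Y}\zt^H$ and $s$ to $s+u$, where $u=2\,{\rm Re}(\zt\bar{\B x}^H)+\|\zt\|^2$. Use $\log(1+u/s)\le u/s$ and $1/(s+u)\ge1/s-u/s^2$. The required Gaussian moments are
\begin{gather*}
\E_{\zt}u=nd,\qquad\E_{\zt}\|\B h+\bar{\B Y}\zt^H\|^2=\|\B h\|^2+d\|\bar{\B Y}\|^2,\\
\E_{\zt}\big[u\,\|\B h+\bar{\B Y}\zt^H\|^2\big]=nd\|\B h\|^2+2d\,{\rm Re}(\B h^H\bar{\B Y}\bar{\B x}^H)+(n+1)d^2\|\bar{\B Y}\|^2 .
\end{gather*}
Since $\bar{\B Y}\bar{\B x}^H=s\tilde{\B g}-\hat{\B g}/\epsilon$ and $\epsilon s\ge1$, it follows that
\[
\ell(\bar{\B x})-\E_{\zt}\,\ell(\bar{\B x}+\zt)\le\frac{d\,(Nn-\|\bar{\B Y}\|^2)}s+d\big((n+2)\|\tilde{\B g}\|^2+2\|\tilde{\B g}\|\|\hat{\B g}\|\big)+\frac{(n+1)d^2\|\bar{\B Y}\|^2}{s^2}.
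\]
We bound the means of the three terms with \eqref{astar}.
\begin{itemize}
\item Projecting orthogonally to $\B g$ shows that $\|\bar{\B Y}\|^2$ is at least a Gamma variable with mean and variance $(N-1)n$. The first mean is thus at most $d\epsilon(n+\sqrt{Nn}/2)\le1.5\,n\delta\sqrt{a_*}$.
\item The second mean is at most $(n+4)\delta a_*\le5n\delta a_*$.
\item We have $\|\bar{\B Y}\|^2\le2\|\B g\|^2\|\bar{\B x}\|^2+2\|\Om\|^2$ and $\|\bar{\B x}\|^2/s^2\le\epsilon/4$. The third mean is thus at most $(n+1)d^2(N\beta\epsilon/2+2Nn\epsilon^2)\le5n\delta^2a_*$.
\end{itemize}
Substituting into \eqref{dual} and \eqref{gibbs} gives
\begin{equation}\label{general}
TR_k\le\E\log\det\Big(\B I+\frac t\delta\B C^{-1}\Big)+n\Big(\frac1t+1.5\,\delta\sqrt{a_*}+5\delta a_*+5\delta^2a_*\Big).
\end{equation}

Take $t=1$ and $\delta=1/(7(1+a_*))$. The bracket is less than $1.85$. Since $\B C\succeq\B I$ and $a_*\le(1+\kappa_2)a_k$, the first term is at most $\varphi_k(\B U)+n\log(8(1+\kappa_2))$. As $1.85+\log8$ nats is less than $6$ bits, \eqref{goal} follows.

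\subsection{Proof of Theorem~\ref{th3}}\label{appD}

The constants in $O(\cdot)$ are absolute. Both $I_A$ and $F_A$ increase with $A$. As in \eqref{goal}, it therefore suffices to compare the right sides of \eqref{region} and \eqref{explicit}.

\subsubsection{Inner bound}
The functional $\varphi_k$ is linear and $I_A$ is concave in the law of $\B U$, while \eqref{explicit} is linear in $\rho$ between integers. So we may assume that $\rho=r$ is an integer. Take independent standard matrices $\B F_1$, $\B F_2$ and $\B F_3$ of sizes $K\times r$, $r\times n$ and $K\times n$, and set
\[
\B U=\frac1{\sqrt{2K}}\Big(\frac{\B F_1\B F_2}{\sqrt r}+\frac{\B F_3}{\sqrt{1+\lambda}}\Big).
\]
For $r=0$, the terms involving $r$ are omitted. Clearly $\E\|\B U\|^2\le n$.

The mean of $\B I+\lambda\B U^H\B U$ over $\B F_3$ is at most $\frac32\B I$ plus a matrix of rank at most $r$ and expected trace $\lambda n/2$. By (F1) and Jensen's inequality,
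\[
\varphi_k(\B U)\ge(n-r)\log\Big(1+\frac{2a_k}3\Big)+r\log\Big(1+\frac{a_k}{3/2+\lambda n/(2r)}\Big).
\]
Since $r\log(n/r)\le n$, this is within $O(n)$ of the first bound in \eqref{explicit}.

For a standard matrix $\B F$ with $l$ rows and at least $l$ columns, and $\boldsymbol\Lambda=\diag(\sqrt{d_1},\dots,\sqrt{d_l})$, we have
\begin{equation}\label{wish}
\E\log\det(\B I+\boldsymbol\Lambda\B F\B F^H\boldsymbol\Lambda)\ge\sum_{i=1}^l\log(1+d_i)-l .
\end{equation}
Indeed, the $i$th Cholesky pivot is at least $1+d_i\chi_i$, where $\chi_i$ is the squared distance of row $i$ from the span of the earlier rows. This is a Gamma variable of shape at least one, so $\E\log\chi_i>-1$. Concavity gives $\log(1+d_i\chi_i)\ge\log(1+d_i)+\frac{d_i}{1+d_i}\log\chi_i$, and \eqref{wish} follows.

Let $A_1$ consist of the $\min\{r,|A|\}$ members of $A$ with the largest $b_k$, and let $\B V=\B D\B U+\B Z$. The rows of $\B V$ are independent given $\B F_2$, so
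\[
h(\B V_A)\ge h(\B V_{A_1}\mid\B F_1)+\sum_{k\in A\setminus A_1}h(\B v_k\mid\B F_2).
\]
These are Gaussian entropies. By \eqref{wish}, after subtracting the noise entropy, each $k\in A_1$ contributes at least $n\log(1+b_k/(2Kr))-n$. Each other $k\in A$ contributes at least
\[
r\log\Big(1+\frac{b_k}{2Kr}\Big)-r+(n-r)\log\Big(1+\frac{b_k}{2K(1+\lambda)}\Big).
\]
Thus $I_A(\B U)\ge F_A(r)-O(n|A|\log 2K)$.

\subsubsection{An entropy bound in terms of singular values}
\begin{lemma}\label{lem}
Let $\E\|\B U\|^2\le n$, and let $s_1\ge\dots\ge s_n$ be the eigenvalues of $\B U^H\B U/n$. Let $\B u_1,\dots,\B u_k$ be distinct rows of $\B U$, let $\B z_i$ be independent standard rows, and let $b_1\ge\dots\ge b_k>0$ be arbitrary. Then
\[
I\big(\B U;(\sqrt{b_i}\,\B u_i+\B z_i)_{i\le k}\big)\le\sum_{i=1}^k\sum_{j=1}^n\E\log(1+b_is_{\min(i,j)})+km\log\big(1+\log(2+b_1)\big)+O(kn\log2K).
\]
\end{lemma}
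\begin{IEEEproof}
Put $\B v_i=\B u_i+\B z_i/\sqrt{b_i}$. The mutual information equals
\[
\sum_i\big[h(\B v_i\mid\B v_1,\dots,\B v_{i-1})+n\log(b_i/\pi e)\big].
\]
Let $t_1^{(i)}\ge\dots\ge t_n^{(i)}$ be the eigenvalues of $\B T_i=\sum_{j\le i}\B v_j^H\B v_j$. Set $e_i=K^3n/b_i$, $l_i=\min\{i,n\}$ and $d_i=n-l_i+1$.

Write $\B v_i$ in an ordered eigenbasis of $\B T_{i-1}$. Split its coordinates into $l_i$ groups: the first $l_i-1$ coordinates singly, and the last $d_i$ together. If $d_i>1$, the last group lies in the null space of $\B T_{i-1}$. The energy $\chi_j$ of group $j$ satisfies
\begin{equation}\label{minor}
(e_i+\chi_j)\prod_{l<j}\big(e_i+t_l^{(i-1)}\big)\le\prod_{l\le j}\big(e_i+t_l^{(i)}\big).
\end{equation}
To see this, rotate the last group onto its first coordinate, which leaves $\B T_{i-1}$ diagonal. The leading $j\times j$ minor of $e_i\B I+\B T_{i-1}+\B v_i^H\B v_i$ is at least the left side of \eqref{minor}, by the rank-one determinant formula. It is at most the right side, by interlacing.

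Consider a group of dimension $d$ and energy $\chi$, and let $J=\lfloor\log(1+\chi/e_i)\rfloor$. Then $\E J\le\log(2+b_1)$, so
\[
H(J)\le L:=1+\log\big(1+\log(2+b_1)\big).
\]
Conditioning on $J$ and using the Gaussian entropy bound shows that the group has entropy at most $L+d\,\E\log(\pi e^2(e_i+\chi)/d)$. Summing over the groups and using \eqref{minor} gives
\[
h(\B v_i\mid\B v_1,\dots,\B v_{i-1})\le\E\Phi_i-d_i\log d_i+n\log(\pi e^2)+mL,
\]
where
\[
\Phi_i=\sum_{l\le l_i}(n-l+1)\log\big(e_i+t_l^{(i)}\big)-\sum_{l<l_i}(n-l)\log\big(e_i+t_l^{(i-1)}\big).
\]

In $\sum_i\Phi_i$, the variable $t_l^{(i)}$ appears only through
\[
\psi(t)=(n-l+1)\log(e_i+t)-(n-l)\log(e_{i+1}+t),
\]
where the second term is absent for $i=k$. Because $e_i\le e_{i+1}$, the function $\psi$ is increasing.

Put $\zeta=\sum_i\|\B z_i\|^2/(Kn)$, so that $\E\zeta\le1$. Weyl's inequality gives $(t_l^{(i)})^{1/2}\le(ns_l)^{1/2}+(\zeta e_i)^{1/2}/K$. Hence
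\[
e_i+t_l^{(i)}\le\eta\,(e_i+ns_l),\qquad\eta=(1+1/K)(1+\zeta/K).
\]
It follows that $\psi(t_l^{(i)})\le\psi(ns_l)+n\log\eta$. For $t_l^{(i)}\le ns_l$ this is monotonicity, and otherwise we bound the two terms of $\psi$ separately.

There are at most $kK$ pairs $(i,l)$, and $\E\log\eta\le2/K$. So replacing every $t_l^{(i)}$ by $ns_l$ costs at most $2kn$ in the mean. After this replacement, $\Phi_i$ becomes
\[
\sum_{j=1}^n\log(e_i+ns_{\min(i,j)})\le n\log\frac n{b_i}+3n\log K+\sum_{j=1}^n\log(1+b_is_{\min(i,j)}).
\]
Finally, since $n-d_i<m$, we have $n\log n-d_i\log d_i\le(n-d_i)(1+\log n)=O(n\log2K)$. Collecting terms proves the lemma.
\end{IEEEproof}

\subsubsection{Outer bound}
Given $\B U$, with $s_l$ as in Lemma~\ref{lem}, define
\[
\vartheta_l=\min\Big\{1,\frac{\log(1+\lambda s_l)}{\log(1+\lambda)}\Big\}\quad(l\le m),\qquad\rho=\sum_{l\le m}\E\vartheta_l .
\]
The function $\vartheta\mapsto\log(1+a(1+\lambda)^{\pm\vartheta})$ is convex for every $a>0$. Since $1+\lambda ns_l\ge(1+\lambda)^{\vartheta_l}$ for $l\le m$ and $s_l=0$ for $l>m$, it follows that $\varphi_k(\B U)$ is at most the first bound in \eqref{explicit}.

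Fix $A$ and put $b_i'=\min\{b_{(i)},1+\lambda\}$. By (F3), replacing each $b_{(i)}$ by $b_i'$ lowers $I_A$ by at most $n\sum_i\log(b_{(i)}/b_i')$. Apply Lemma~\ref{lem} with the gains $b_i'$.

Let $x_l=(1+\lambda)^{\vartheta_l-1}$. Then $s_l\le x_l\max\{1,s_1\}$ and $x_l\ge1/(1+\lambda)$, so
\[
\frac{b_{(i)}}{b_i'}(1+b_i's_l)\le2\max\{1,s_1\}\,(1+b_{(i)}x_l).
\]
Also, $\E\log\max\{1,s_1\}\le\E s_1\le1$. By convexity again, $I_A(\B U)$ is at most the expression \eqref{FA} with $\E\vartheta_l$ in place of $\theta_l(\rho)$, plus
\[
|A|\,m\log\big(1+\log(3+\lambda)\big)+O(n|A|\log2K).
\]

In that expression, the coefficient of $\E\vartheta_l$ is $\sum_{(i,j):\min(i,j)=l}g_i$, where
\[
g_i=\log\frac{1+b_{(i)}}{1+b_{(i)}/(1+\lambda)}
\]
is nonnegative and nonincreasing in $i$. The injection $(i,j)\mapsto(i-1,j-1)$ shows that this coefficient is nonincreasing in $l$. Among vectors in $[0,1]^m$ with sum $\rho$, the expression is therefore largest at $(\theta_l(\rho))_l$, where it equals $F_A(\rho)$. This completes the proof.

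\end{document}
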